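\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd,tikz-cd}
\usepackage[colorlinks=true,citecolor=blue,linktocpage=true]{hyperref}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tot}{tot}
\DeclareMathOperator{\hkr}{hkr}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Ber}{Ber}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\OF}{\Omega_F}
\newcommand{\TkM}{T_{\KK}M}
\newcommand{\dH}{d_{\mathscr{H}}}
\newcommand{\abs}[1]{\lvert#1\rvert}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
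\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[An explicit homotopy for integrable distributions]{An explicit homotopy for the Hochschild complex of the dg manifold of an integrable distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a real or complex integrable distribution on a smooth manifold. Chen, Xiang and Xu proved that the Hochschild complex of the dg manifold $(F[1],d_F)$ contracts onto the complex of leafwise forms with values in transversal polydifferential operators, compatibly with the Duflo--Kontsevich maps. We give a short proof. It rests on one explicit coderivation of degree $-1$, which anticommutes with the Hochschild differential. No Poincar\'e--Birkhoff--Witt map, tensor trick or homological perturbation is needed, and the resulting inclusion preserves cup products. The consequences for complex manifolds are recovered as well.
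\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{dg manifold} is a $\mathbb{Z}$-graded manifold carrying a vector field $Q$ of degree $+1$ whose square is zero. In this paper its Hochschild cohomology is that of the \emph{direct sum} total complex of polydifferential operators, with differential $\llbracket Q,-\rrbracket+\dH$.

Let $\KK$ be $\mathbb{R}$ or $\mathbb{C}$, and let $F\subseteq \TkM=T_M\otimes_{\mathbb{R}}\KK$ be an integrable distribution, that is, an involutive subbundle. The leafwise forms $\OF=\Gamma(\wedge F^\vee)$, with their de Rham differential $d_F$, are the functions on a dg manifold $(F[1],d_F)$. Foliations give examples over $\mathbb{R}$, and a complex manifold $X$ gives the example $F=T^{0,1}_X$. Write $B=\TkM/F$ for the normal bundle and $\D(B)=\D(M)/\D(M)\Gamma(F)$ for the transversal differential operators. A polydifferential operator on $F[1]$ can be restricted to functions on $M$ and then reduced modulo $\Gamma(F)$. This defines a canonical projection $\Phi_\natural$.

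Our purpose is to give a short proof of the main results of Chen, Xiang and Xu~\cite{CXX} about this projection. The first is the following.

\begin{Thm}[Theorem~\ref{thm:contraction}]\label{ThmA}
For every integrable distribution $F\subseteq\TkM$, the map $\Phi_\natural$ is the projection of a contraction of dg $\OF$-modules
\[
\begin{tikzcd}[column sep=small]
\big(\tot(\D_{\poly}(F[1])),\llbracket d_F,-\rrbracket+\dH\big)
\arrow[loop left, distance=2em, start anchor={[yshift=-1ex]west}, end anchor={[yshift=1ex]west}, "H_\natural"]
\arrow[r,yshift=0.7ex,"\Phi_\natural"] &
\big(\tot(\OF(\D_{\poly}(B))),d_F^{\U}+\id\otimes\dH\big).
\arrow[l,yshift=-0.7ex,"\Psi_\natural"]
\end{tikzcd}
\]
Both $\Phi_\natural$ and $\Psi_\natural$ preserve cup products. In particular, $\Phi_\natural$ induces a canonical isomorphism of associative algebras in cohomology.
\end{Thm}

This is \cite[Theorem~1]{CXX}, with the multiplicativity of $\Psi_\natural$ added. The proof in~\cite{CXX} builds on Vitagliano's work~\cite{Vit}. One first contracts the symmetric tensors on $F[1]$. Two Poincar\'e--Birkhoff--Witt (PBW) maps, built from adapted connections, carry this contraction to differential operators, where the perturbation lemma corrects it. One then identifies the perturbed projection, applies the tensor trick, and perturbs once more to include $\dH$. Sti\'enon, Vitagliano and Xu~\cite{SVX} extended the contraction of differential operators to all Lie pairs, again by PBW maps and perturbation.

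The isomorphism in cohomology can also be deduced from the corresponding result for polyvector fields~\cite{CXX19} and the Hochschild--Kostant--Rosenberg (HKR) theorems for dg manifolds and for Lie pairs. Seol~\cite{Seol} uses a reduction of this kind for dg manifolds of positive amplitude. That route depends on the two HKR theorems, and does not by itself produce a contraction.

We work directly on the Hochschild complex. Write a projection $\TkM\to F$ as $u\mapsto\sum_\alpha u(f_\alpha)a_\alpha$, with finitely many functions $f_\alpha$ and sections $a_\alpha$ of $F$. For a differential operator $D$ on $F[1]$, put
\[
h(D)=(-1)^{\abs{D}}\sum_\alpha [D,f_\alpha]\circ\iota_{a_\alpha}.
\]
The proof consists of two observations.
\begin{enumerate}
\item The map $h$ is a coderivation and $h(1)=0$. Hence its extension to polydifferential operators by the Leibniz rule anticommutes with $\dH$.
\item Up to terms of lower order, the commutator $N$ of $h$ with the differential counts the derivatives taken along the leaves and along the fibres of $F[1]$. Hence $N$ is invertible on $\ker\Phi_\natural$.
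\end{enumerate}
The homotopy is then $H_\natural=-N^{-1}h$, and $\Psi_\natural$ is the inverse of $\Phi_\natural|_{\ker N}$. The only structural fact we use about differential operators is that ordered monomials in a local frame of vector fields form a local basis.

The same operator $h$ yields the second result, \cite[Theorem~2]{CXX}.

\begin{Thm}[Theorem~\ref{thm:square}]\label{ThmB}
For every integrable distribution $F\subseteq\TkM$, the square
\begin{equation}\label{eq:square}
\begin{tikzcd}[column sep=7em]
\HH^\bullet\big(\tot(\T_{\poly}(F[1])),L_{d_F}\big)
\arrow[r,"{\hkr\circ\Td^{1/2}_{(F[1],d_F)}}"] \arrow[d,"\Phi"',"\cong"] &
\HH^\bullet\big(\tot(\D_{\poly}(F[1])),\llbracket d_F,-\rrbracket+\dH\big)
\arrow[d,"\Phi_\natural","\cong"'] \\
\HH^\bullet_{\CE}\big(F,\T_{\poly}(B)\big)
\arrow[r,"{\hkr\circ\Td^{1/2}_{\TkM/F}}"] &
\HH^\bullet_{\CE}\big(F,(\D_{\poly}(B),\dH)\big)
\end{tikzcd}
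\end{equation}
commutes, and its vertical arrows are isomorphisms.
\end{Thm}

When $F$ is \emph{perfect}, meaning that it has an integrable complement, the vertical arrows also preserve Gerstenhaber brackets (Theorem~\ref{thm:perfect}). As in~\cite{CXX}, one may then apply the Duflo--Kontsevich type theorem for dg manifolds~\cite{LSX} to recover the theorem of Kontsevich~\cite{Kon} and of Calaque and Van den Bergh~\cite{CV}. This gives \cite[Theorems~3 and~4]{CXX}:

\begin{Thm}[Theorem~\ref{thm:complex}]\label{ThmC}
For a complex manifold $X$ and $F=T_X^{0,1}$, all four arrows in~\eqref{eq:square} are isomorphisms of Gerstenhaber algebras. The bottom one goes from $\HH^\bullet(X,\T_{\poly}(X))$ to $H\!H^\bullet(X)$.
\end{Thm}

Several ingredients come from earlier work. On vector fields, $h$ is the homotopy of Vitagliano~\cite{Vit}; see also \cite[Section~2.1]{CXX19}. Its local model is the Koszul homotopy of the formal Poincar\'e lemma. Inverting a commutator such as $N$ on a subcomplex is a device from Hodge theory, used in this algebraic form by Calderbank and Diemer~\cite{CD}. The comparison of Todd classes is due to~\cite{CXX19}, and was extended to Lie pairs by Liao~\cite{Liao}; we include a proof. The treatment of perfect distributions through the anchor map is taken from~\cite{CXX}. Our contribution is the extension of Vitagliano's homotopy to a square-zero coderivation, and its use in place of the PBW and perturbation arguments.

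The formula for $h$ relies on $F$ being a subbundle of $\TkM$, so we do not treat the general Lie pairs of~\cite{SVX}. Nor do we address the question, raised in~\cite{CXX}, of Gerstenhaber brackets for distributions that are not perfect.

\section{Polydifferential operators on the dg manifold \texorpdfstring{$(F[1],d_F)$}{(F[1],dF)}}

Put $R=C^\infty(M,\KK)$, and let $\XX=\Der(\OF)$ be the module of vector fields on $F[1]$. Commutators, linearity and tensor products follow the Koszul sign rule. A section $a$ of $F$ gives two vector fields, the contraction $\iota_a$ and the Lie derivative $L_a=[d_F,\iota_a]$.

Fix a projection $\pr_F\colon\TkM\to F$. There are finitely many $f_\alpha\in R$ and $a_\alpha\in\Gamma(F)$ with
\begin{equation}\label{eq:data}
\pr_F(u)=\sum_\alpha u(f_\alpha)\,a_\alpha\qquad\text{for all }u\in\Gamma(\TkM).
\end{equation}
Indeed, let $(f_1,\dots,f_m)$ be an embedding of $M$ in $\mathbb{R}^m$. Its differential makes $\TkM$ a subbundle of $M\times\KK^m$. Extend $\pr_F$ to this trivial bundle, and let the $a_\alpha$ be the images of the standard basis. Restricting~\eqref{eq:data} to $F$ gives $\id_F=\sum_\alpha d_Ff_\alpha\otimes a_\alpha$, so that
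\begin{equation}\label{eq:dF}
d_Ff=\sum_\alpha a_\alpha(f)\,d_Ff_\alpha\qquad\text{for all }f\in R.
\end{equation}

\subsection{Two Hochschild complexes and the canonical projection}

Both complexes in Theorem~\ref{ThmA} are instances of one construction. Let $(C,\partial,\Delta)$ be a dg coalgebra over $(\OF,d_F)$, with a cocycle $1$ of degree zero such that $\Delta 1=1\otimes1$. Write $C[-1]=Cs$, where $s$ is a symbol of degree $+1$, and form the tensor algebra
\[
P(C)=\bigoplus_{k\geq0}(C[-1])^{\otimes_{\OF}k}\cong\bigoplus_{k\geq0}C^{\otimes_{\OF}k}s^k .
\]
Its product is the cup product, and we call $k$ the \emph{arity}. Its differential is $\delta=\partial+\dH$. Here $\partial$ is extended as a derivation equal to $d_F$ on $\OF$, and $\dH$ is the $\OF$-linear derivation given on generators by
\begin{equation}\label{eq:dH}
\dH(cs)=(-1)^{\abs{c}}(1\otimes c-\Delta c+c\otimes1)\,s^2 .
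\end{equation}
On a product of generators the inner insertions of $1$ cancel in pairs, which leaves the usual formula for the Hochschild differential. A morphism of dg coalgebras that preserves $1$ induces a morphism of these dg algebras.

The first coalgebra is the space $\D(F[1])$ of differential operators on $\OF$. It has $\partial=[d_F,-]$ and $(\Delta D)(\xi\otimes\eta)=D(\xi\wedge\eta)$, and
\[
P\big(\D(F[1])\big)=\big(\tot(\D_{\poly}(F[1])),\llbracket d_F,-\rrbracket+\dH\big).
\]
The second is $\OF(\D(B))=\OF\otimes_R\D(B)$. Its coproduct is inherited from $\D(M)$. Its differential is the Chevalley--Eilenberg differential for the action of $\Gamma(F)$ by left multiplication:
\begin{equation}\label{eq:dU}
d_F^{\U}(\omega\otimes\overline{u})=d_F\omega\otimes\overline{u}+\sum_\alpha d_Ff_\alpha\wedge\omega\otimes\overline{a_\alpha\circ u},\qquad \omega\in\OF,\ u\in\D(M).
\end{equation}
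With $\D_{\poly}(B)=\bigoplus_k\D(B)^{\otimes_Rk}$, we have
\[
P\big(\OF(\D(B))\big)=\big(\tot(\OF(\D_{\poly}(B))),d_F^{\U}+\id\otimes\dH\big).
\]
The cohomology of this complex is denoted by $\HH^\bullet_{\CE}(F,(\D_{\poly}(B),\dH))$. We filter both complexes by \emph{total order}, the sum of the orders of the tensor factors.

Identify $\OF\otimes_R\D(M)$ with the space of differential operators $R\to\OF$, and define
\[
\Phi_\natural\colon\D(F[1])\to\OF(\D(B)),\qquad \Phi_\natural(D)=\overline{D|_R}.
\]
This map involves no choices.

\begin{lemma}\label{lem:Phi}
The map $\Phi_\natural$ is a surjective morphism of dg coalgebras over $\OF$, and $\Phi_\natural(1)=1$.
\end{lemma}

\begin{proof}
It is $\OF$-linear and preserves $1$. It preserves coproducts because both are defined by evaluating an operator on a product. By \eqref{eq:dF} and~\eqref{eq:dU}, $\Phi_\natural(d_F\circ D)=d_F^{\U}\Phi_\natural(D)$. By~\eqref{eq:dF} again,
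\[
(D\circ d_F)|_R=\sum_\alpha\big(D\circ(d_Ff_\alpha)\big)\big|_R\circ a_\alpha,
\]
whose class is zero. So $\Phi_\natural$ is a cochain map.

By a partition of unity, each vector field on $M$ extends to a derivation of $\OF$ of degree zero. Such derivations preserve $R$, so each product of vector fields on $M$ extends as well. This proves surjectivity, in every order.
\end{proof}

We keep the symbol $\Phi_\natural$ for the induced surjective morphism of dg algebras. Contractions, including their side conditions, are defined in Appendix~\ref{app}.

\begin{theorem}\label{thm:contraction}
There is a contraction $(\Phi_\natural,\Psi_\natural,H_\natural)$ of dg $\OF$-modules from $P(\D(F[1]))$ onto $P(\OF(\D(B)))$ in which $\Phi_\natural$ and $\Psi_\natural$ are algebra morphisms. All three maps preserve the arity and the filtration by total order.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:contraction}}

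\subsubsection{A coderivation of degree $-1$}
Define $h\colon\D(F[1])\to\D(F[1])$ by
\begin{equation}\label{eq:h}
h(D)=(-1)^{\abs{D}}\sum_\alpha[D,f_\alpha]\circ\iota_{a_\alpha}.
\end{equation}
This map has degree $-1$ and does not raise the order. It is $\OF$-linear because the $f_\alpha$ are central in $\OF$. Extend it to an $\OF$-linear derivation of $P(\D(F[1]))$.

\begin{lemma}\label{lem:h}
On $P(\D(F[1]))$ we have $\Phi_\natural h=0$, $h^2=0$ and $\dH h+h\dH=0$.
\end{lemma}

\begin{proof}
Since $\Phi_\natural$ is multiplicative, and $h^2$ and $[\dH,h]$ are $\OF$-linear derivations, it suffices to check each identity on $D\in\D(F[1])$. The first holds because $\iota_{a_\alpha}$ vanishes on $R$. Contractions commute with functions, so
\[
h^2(D)=-\sum_{\alpha,\beta}[[D,f_\alpha],f_\beta]\circ\iota_{a_\alpha}\iota_{a_\beta}.
\]
The first factor is symmetric in $\alpha,\beta$ and the second is antisymmetric. Hence $h^2=0$.

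For $Z\in\XX$, put $r_Z(D)=(-1)^{\abs{Z}\abs{D}}D\circ Z$. Applying $D$ to the Leibniz rule for $Z(\xi\wedge\eta)$ shows that $r_Z$ is an $\OF$-linear coderivation:
\[
\Delta r_Z=(r_Z\otimes\id+\id\otimes r_Z)\Delta .
\]
Such coderivations form an $\OF$-module, and
\[
h=\sum_\alpha\big(r_{f_\alpha\iota_{a_\alpha}}-f_\alpha\,r_{\iota_{a_\alpha}}\big).
\]
So $h$ is a coderivation. Moreover $h(1)=0$ by~\eqref{eq:h}. Therefore
\[
(h\otimes\id+\id\otimes h)(1\otimes D-\Delta D+D\otimes1)=1\otimes hD-\Delta(hD)+hD\otimes1 .
\]
By~\eqref{eq:dH}, this is the third identity.
\end{proof}

\subsubsection{The counting operator}
Let $N=\delta h+h\delta$. By Lemma~\ref{lem:h} it equals $\partial h+h\partial$. Thus $N$ is an $\OF$-linear derivation of $P(\D(F[1]))$ that preserves the arity and the filtration, and commutes with $\partial$. On $\D(F[1])$, the map $\partial$ is a derivation for composition, with $\partial f_\alpha=d_Ff_\alpha$ and $\partial\iota_a=L_a$. Applying it to~\eqref{eq:h} gives
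\begin{equation}\label{eq:N}
N(D)=\sum_\alpha\Big([D,f_\alpha]\circ L_{a_\alpha}+[D,d_Ff_\alpha]\circ\iota_{a_\alpha}\Big).
\end{equation}

All our maps are compatible with restriction to open subsets of $M$. In the next lemma we work over an open set on which $F$ has a frame $e_1,\dots,e_r$ and $\ker\pr_F$ has a frame $b_1,\dots,b_q$. We abbreviate $L_i=L_{e_i}$ and $\iota_i=\iota_{e_i}$.

\begin{lemma}\label{lem:frame}
There are vector fields $Y_1,\dots,Y_q\in\XX$ of degree zero, with $Y_j|_R=b_j$, such that the following hold.
\begin{enumerate}
\item The $Y_j$, $L_i$, $\iota_i$ form an $\OF$-basis of $\XX$, and
\[
N(Y_j)=0,\qquad N(L_i)=L_i,\qquad N(\iota_i)=\iota_i .
\]
\item The ordered monomials $Y^JL^I\iota^{I'}$ of length at most $n$, with $I'\in\{0,1\}^r$, form an $\OF$-basis of the operators of order at most $n$.
\item The map $\Phi_\natural$ kills the monomials with $(I,I')\neq(0,0)$, and sends the $Y^J$ to an $\OF$-basis of $\OF(\D(B))$.
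\end{enumerate}
\end{lemma}

\begin{proof}
(1) Extend each $b_j$ to a derivation $Y_j$ of degree zero. On $R$, the $Y_j$ and $L_i$ restrict to the frame $b_j,e_i$ of $\TkM$. The derivations that vanish on $R$ have the $\iota_i$ as a basis. So the $Y_j,L_i,\iota_i$ form a basis of $\XX$, for any choice of the extensions.

By \eqref{eq:N} and~\eqref{eq:data}, $N(\iota_i)=\sum_\alpha e_i(f_\alpha)\iota_{a_\alpha}=\iota_i$. Applying $\partial$ gives $N(L_i)=L_i$. The same two formulas show that $N(Y_j)$ is a derivation whose restriction to $R$ is $\pr_F(b_j)=0$. It is therefore a combination of the $\iota_i$, and is fixed by $N$. Now replace $Y_j$ by $Y_j-N(Y_j)$.

(2) This follows from (1) by taking principal symbols. For the same reason, the ordered monomials $b^Je^I$ form an $R$-basis of $\D(M)$.

(3) The restriction of $Y^JL^I\iota^{I'}$ to $R$ is zero if $I'\neq0$, and is $b^Je^I$ otherwise. So it suffices to show that $\D(M)\Gamma(F)$ is the $R$-span of the $b^Je^I$ with $I\neq0$. The ideal contains these monomials, and it is spanned by the operators $b^Je^Ie_i$. Since $F$ is involutive, we can reorder $e^Ie_i=\sum_{I''}g_{I''}e^{I''}$ with $g_{I''}\in R$. Evaluation on the function $1$ shows that $g_0=0$. By the Leibniz rule, each $b^J\circ g_{I''}$ is an $R$-linear combination of ordered monomials $b^{J'}$. Hence $b^Je^Ie_i$ lies in the required span.
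\end{proof}

Define the \emph{weight} of $Y^JL^I\iota^{I'}$ to be $\abs{I}+\abs{I'}$. For a tensor product of monomials, add the lengths and add the weights.

\begin{proposition}\label{prop:N}
The operator $N$ restricts to a bijection of $K=\ker\Phi_\natural\subseteq P(\D(F[1]))$. On the part $K_n$ of total order at most $n$, its inverse is a polynomial in $N$.
\end{proposition}

\begin{proof}
Since $\Phi_\natural h=0$, we have $\Phi_\natural N=0$, so $N$ preserves each $K_n$.

By~\eqref{eq:N}, $N$ is a sum of maps $\nu(D)=[D,g]\circ Z$ with $g\in\OF$, $Z\in\XX$ and $\abs{g}+\abs{Z}=0$. Each of them satisfies
\[
\nu(DE)=\nu(D)E+D\,\nu(E)-[D,g]\,[Z,E].
\]
The order of the last term is less than the sum of the orders of $D$ and $E$. So $N$ obeys the Leibniz rule for composition up to lower order. It obeys the Leibniz rule for tensor products exactly. Hence Lemma~\ref{lem:frame}(1) shows that, for a local tensor product $m$ of monomials, of length $\ell$ and weight $w$,
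\begin{equation}\label{eq:count}
N(m)-w\,m\quad\text{has total order less than }\ell.
\end{equation}

By Lemma~\ref{lem:frame}(2) and (3), an element of $K_n$ is locally an $\OF$-linear combination of such tensors with $1\leq w\leq\ell\leq n$. In particular $K_0=0$. A bound on the total order can be checked locally, so~\eqref{eq:count} gives
\[
(N-1)(N-2)\cdots(N-n)\,K_n\subseteq K_{n-1}\qquad(n\geq1).
\]
By induction, $N|_{K_n}$ is annihilated by a polynomial with nonzero constant term. It is thus invertible, and its inverse is a polynomial in $N$. Finally $K=\bigcup_nK_n$, because the Hochschild complex is a direct sum over arities.
\end{proof}

\subsubsection{Concluding the proof}
By Lemmas~\ref{lem:Phi} and~\ref{lem:h} and Proposition~\ref{prop:N}, the elementary Lemma~\ref{lem:criterion} applies. It gives a contraction with
\[
\Psi_\natural=(\Phi_\natural|_{\ker N})^{-1},\qquad H_\natural=-(N|_K)^{-1}h .
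\]
Since $N$ is a derivation, $\ker N$ is a subalgebra. So $\Psi_\natural$ is the inverse of an algebra isomorphism, and is multiplicative. By Proposition~\ref{prop:N}, the maps $H_\natural$ and $\Psi_\natural\Phi_\natural=\id-(N|_K)^{-1}N$ preserve the arity and the filtration. So does $\Psi_\natural$, because $\Phi_\natural$ is surjective in each arity and order. This proves Theorem~\ref{thm:contraction}. \qed

\begin{remark}
In arity one we obtain a filtered contraction of $(\D(F[1]),\partial)$ onto $(\OF(\D(B)),d_F^{\U})$, as in~\cite{Vit,CXX}. Since $\Psi_\natural$ preserves the arity, it commutes with $\dH$. It is also multiplicative and fixes $1$, so by~\eqref{eq:dH} it is a morphism of coalgebras in arity one. The inclusion constructed in~\cite{CXX} need not have this property. See~\cite{BSSX} for a related comparison of Kapranov $L_\infty[1]$ algebras.
\end{remark}

\section{Duflo--Kontsevich type maps for integrable distributions}

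\subsection{Polyvector fields and Todd classes}

\subsubsection{Polyvector fields}
The map $\Phi_\natural$ restricts to a surjective morphism of dg modules $\phi\colon\XX\to\OF(B)$. The differential on $\OF(B)$ is that of the Bott connection $a\cdot\overline{u}=\overline{[a,u]}$. Taking symmetric algebras, we get the canonical projection
\[
\Phi\colon\ \tot(\T_{\poly}(F[1]))=S_{\OF}(\XX[-1])\longrightarrow S_{\OF}(\OF(B)[-1])=\tot(\OF(\T_{\poly}(B))),
\]
where $\T_{\poly}(B)=\Gamma(\wedge B)$. The differential on the left is $L_{d_F}$, and the cohomology on the right is $\HH^\bullet_{\CE}(F,\T_{\poly}(B))$. On each side, $\hkr$ is graded symmetrization, followed by the inclusion induced by $\XX\subseteq\D(F[1])$ or $\Gamma(B)\subseteq\D(B)$. Consequently
\begin{equation}\label{eq:hkr}
\Phi_\natural\circ\hkr=\hkr\circ\,\Phi .
\end{equation}

The next lemma and Proposition~\ref{prop:Todd} reprove the results of~\cite{CXX19} that we need.

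\begin{lemma}\label{lem:Tpoly}
There is a decomposition of dg $\OF$-modules $\XX=V\oplus W$, where $V=\ker\phi$ and $W=\XX\cap\ker N$. On $V$ we have $\partial h+h\partial=\id$, and $\phi$ maps $W$ isomorphically onto $\OF(B)$. Moreover, $\Phi$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
By~\eqref{eq:h}, $h$ maps $\XX$ into $V$. By Lemma~\ref{lem:frame}, the cochain map $N|_{\XX}$ is a projection onto $V$. This proves the first two assertions.

Extend $h$ and $N$ to derivations of $S_{\OF}(\XX[-1])$. Then $h^2=0$, $\Phi h=0$ and $N=[L_{d_F},h]$, since these identities hold on generators. Locally, $\ker\Phi$ has as a basis the monomials of positive weight in the shifted $Y_j,L_i,\iota_i$, and $N$ multiplies each of them by its weight. So $N$ is bijective on $\ker\Phi$, and Lemma~\ref{lem:criterion} applies.
\end{proof}

\subsubsection{Atiyah and Todd cocycles}
Let $(E,\partial)$ be the module of sections of a dg vector bundle over $(F[1],d_F)$, and let $\nabla$ be a connection on it. The \emph{Atiyah cocycle}~\cite{MSX} of $\nabla$ is
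\[
\At^\nabla(Z,e)=\partial(\nabla_Ze)-\nabla_{\partial Z}e-(-1)^{\abs{Z}}\nabla_Z(\partial e),\qquad Z\in\XX,\ e\in E.
\]
It is an $\OF$-linear map $\XX\otimes_{\OF}E\to E$ of degree $+1$ that anticommutes with $\partial$. We also view it as a one-form on $F[1]$ with values in $\End(E)$.

Let $\nabla^B$ be a $\TkM$-connection on $B$ that extends the Bott connection, and let $R^B$ be its curvature. As the Bott connection is flat, the formula $R_{1,1}(a,\overline{u})=R^B(a,u)$ defines an element $R_{1,1}\in\OF^1(B^\vee\otimes\End B)$. This is the Atiyah cocycle of the Lie pair $(\TkM,F)$~\cite{CSX}.

For a connection $\nabla$ on $\XX$, and $\nabla^B$ as above, the \emph{Todd cocycles} are
\[
\Td^\nabla=\Ber\Big(\frac{\At^\nabla}{1-e^{-\At^\nabla}}\Big),\qquad
\Td^{\nabla^B}=\det\Big(\frac{R_{1,1}}{1-e^{-R_{1,1}}}\Big).
\]
Their classes $\Td_{(F[1],d_F)}$ and $\Td_{\TkM/F}$ do not depend on the connections~\cite{MSX,CSX}. The square roots with constant term $1$ act on polyvector fields by contraction. Let $\phi^*$ be the algebra morphism dual to $\phi$, from $\OF(\wedge B^\vee)$ to the differential forms on $F[1]$.

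\begin{proposition}\label{prop:Todd}
For every $\nabla^B$ there is a connection $\nabla$ on $\XX$ with $\Td^\nabla=\phi^*\Td^{\nabla^B}$.
\end{proposition}

\begin{proof}
We construct $\nabla$ separately on the two summands of $\XX=V\oplus W$.

Choose any connection $\nabla'$ on $V$, for instance by projecting one on $\XX$. The tensor $h\circ\At^{\nabla'}$ has degree zero, so $\nabla'-h\circ\At^{\nabla'}$ is again a connection. Take this to be $\nabla$ on $V$. Its Atiyah cocycle is
\[
\At^{\nabla'}-\partial h\At^{\nabla'}+h\At^{\nabla'}\partial=(\id-\partial h-h\partial)\At^{\nabla'}=0 .
\]

On $W\cong\OF(B)$, let $\nabla$ be the pullback of $\nabla^B$ along $F[1]\to M$. By~\eqref{eq:dF}, the differential of $\OF(B)$ is $\nabla_{d_F}$. Hence
\[
\At^\nabla(Z,-)=[\nabla_{d_F},\nabla_Z]-\nabla_{[d_F,Z]}
\]
is the curvature of $\nabla$ evaluated on $(d_F,Z)$. This curvature is the pullback of $R^B$. So $\At^\nabla(\iota_a,-)=0$, while for $Z$ of degree zero and $b\in\Gamma(B)$,
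\[
\At^\nabla(Z,b)=\sum_\alpha d_Ff_\alpha\otimes R^B(a_\alpha,Z|_R)\,b=\sum_\alpha d_Ff_\alpha\otimes R_{1,1}(a_\alpha,\phi Z)\,b .
\]
These vector fields generate $\XX$, and $\sum_\alpha d_Ff_\alpha\otimes a_\alpha=\id_F$. Thus $\At^\nabla=\phi^*R_{1,1}$ on $W$.

The direct sum connection therefore has the block diagonal Atiyah cocycle $0\oplus\phi^*R_{1,1}$. The block $V$ contributes $\Ber(\id)=1$ to $\Td^\nabla$. The module $W$ has local bases of degree zero, so its Berezinian is a determinant, and it contributes $\phi^*\Td^{\nabla^B}$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{ThmB}}
With these connections the square already commutes on cochains.

\begin{theorem}\label{thm:square}
For $\nabla$ and $\nabla^B$ as in Proposition~\ref{prop:Todd},
\[
\Phi_\natural\circ\hkr\circ\,(\Td^\nabla)^{1/2}=\hkr\circ\,(\Td^{\nabla^B})^{1/2}\circ\Phi .
\]
In particular, \eqref{eq:square} commutes. Its vertical arrows are isomorphisms.
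\end{theorem}

\begin{proof}
For $\tau\in\OF(\wedge B^\vee)$ and a polyvector field $x$ on $F[1]$, we have
\[
\Phi(\phi^*\tau\mathbin{\lrcorner}x)=\tau\mathbin{\lrcorner}\Phi(x).
\]
When $\tau\in\OF(B^\vee)$ and $x$ is a vector field, this is the definition of $\phi^*$. It extends to all $x$ by the Leibniz rule, and then to all $\tau$ by composing contractions. Take $\tau=(\Td^{\nabla^B})^{1/2}$, so that $\phi^*\tau=(\Td^\nabla)^{1/2}$, and apply~\eqref{eq:hkr}. The last assertion follows from Theorem~\ref{thm:contraction} and Lemma~\ref{lem:Tpoly}.
\end{proof}

\begin{remark}\label{rem:LSX}
The theorem of Liao, Sti\'enon and Xu \cite[Theorem~4.3]{LSX} (see also~\cite{LSX26}) states the following. For any finite-dimensional dg manifold, $\hkr\circ\Td^{1/2}$ is an isomorphism of Gerstenhaber algebras from the cohomology of polyvector fields to the Hochschild cohomology, both formed with direct sums. This applies to the top arrow of~\eqref{eq:square}. By Theorem~\ref{thm:square}, the bottom arrow is then bijective too. We use their theorem only here and in Theorem~\ref{thm:complex}.
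\end{remark}

\subsection{Gerstenhaber brackets for perfect integrable distributions}

Suppose that $F$ has an integrable complement. Identify this complement with $B$, and take $\pr_F$ to be the projection along it. The enveloping algebra $\U(B)$ of the Lie algebroid $B$ maps isomorphically onto $\D(B)$, since the $b^J$ form a local basis of both.

We recall the brackets on the bottom row of~\eqref{eq:square} from~\cite{BSX,CXX}. The Bott connection of $B$ on $F$ assigns to $b\in\Gamma(B)$ the vector field $\widehat{b}\in\XX$ of degree zero determined by
\[
\widehat{b}|_R=b,\qquad[\widehat{b},\iota_a]=\iota_{\pr_F[b,a]}\quad\text{for }a\in\Gamma(F).
\]
This connection is flat. So the bracket of $\Gamma(B)$ extends to $\OF(B)$, making it the sections of a Lie algebroid over $F[1]$ with anchor $\rho(\omega\otimes b)=\omega\,\widehat{b}$. The enveloping algebra of this Lie algebroid is $\OF(\U(B))$. The brackets in question are its Schouten and Gerstenhaber brackets. The latter is the graded commutator of
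\begin{equation}\label{eq:star}
(D_1\otimes\cdots\otimes D_k)\star E=\sum_i\pm\,D_1\otimes\cdots\otimes(\Delta^{l-1}D_i)\cdot E\otimes\cdots\otimes D_k,
\end{equation}
where $E$ has arity $l$ and the signs depend only on degrees. For $l=0$, $D_i$ acts on $E\in\OF$ through the anchor. The same constructions for the tangent Lie algebroid of $F[1]$ give the brackets on the top row.

\begin{theorem}\label{thm:perfect}
If $F$ is perfect, the vertical arrows of~\eqref{eq:square} are isomorphisms of Gerstenhaber algebras.
\end{theorem}

\begin{proof}
The anchor $\rho$ is a morphism of Lie algebroids. It therefore induces a map of enveloping algebras
\[
\mu\colon\OF(\U(B))\to\D(F[1]),\qquad\mu(\omega\otimes b_1\cdots b_n)=\omega\,\widehat{b}_1\cdots\widehat{b}_n,
\]
which preserves products, coproducts and the actions on $\OF$. Clearly $\phi\rho=\id$ and $\Phi_\natural\mu=\id$.

We check that $\rho$ and $\mu$ are cochain maps. For $a\in\Gamma(F)$, $b\in\Gamma(B)$ and $f\in R$,
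\[
\iota_a\big([d_F,\widehat{b}]f\big)=a(bf)-b(af)+(\pr_F[b,a])f=\big([a,b]-\pr_F[a,b]\big)f .
\]
So the restrictions of $\widehat{b}$ and $\partial\widehat{b}$ to $R$ both lie in $\OF\otimes_R\Gamma(\ker\pr_F)$. By \eqref{eq:h} and~\eqref{eq:data}, $h$ kills both vector fields, whence $N(\widehat{b})=0$. Thus $\rho$ is the inverse of $\phi|_W$, and is a cochain map. The image of $\mu$ is the algebra generated by $\OF$ and $W$, so it is stable under $\partial$. On this image, $\mu$ has the cochain map $\Phi_\natural$ as its inverse. Hence $\mu$ is a cochain map.

The symmetric powers of $\rho$ and the tensor powers of $\mu$ are therefore morphisms of dg algebras. They preserve the Schouten bracket and the operation~\eqref{eq:star}, respectively. They are right inverses of the quasi-isomorphisms $\Phi$ and $\Phi_\natural$, so in cohomology they are the inverses of the vertical arrows.
\end{proof}

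\begin{remark}
Replacing $\Psi_\natural$ by $\mu$ and $H_\natural$ by $H_\natural(\id-\mu\Phi_\natural)$ gives another contraction, as follows at once from $\Phi_\natural\mu=\id$ and $\Phi_\natural H_\natural=0$. Its inclusion is the bracket-preserving one of~\cite{CXX}.
\end{remark}

\subsection{The case of complex manifolds}

For a complex manifold $X$, the distribution $F=T^{0,1}_X$ has the integrable complement $T^{1,0}_X$, and $(\OF,d_F)=(\Omega_X^{0,\bullet},\bar\partial)$. The complexes on the bottom row of~\eqref{eq:square} are the Dolbeault complexes of holomorphic polyvector fields and of holomorphic polydifferential operators. The first computes $\HH^\bullet(X,\T_{\poly}(X))$. As in~\cite{CXX}, we use the standard identification of the cohomology of the second with
\[
H\!H^\bullet(X)=\operatorname{Ext}^\bullet_{\mathcal{O}_{X\times X}}(\mathcal{O}_\Delta,\mathcal{O}_\Delta),
\]
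which also provides the Gerstenhaber bracket on $H\!H^\bullet(X)$; see~\cite{Yek,Cal}.

\begin{theorem}\label{thm:complex}
For $F=T_X^{0,1}$, all arrows of the commutative square~\eqref{eq:square} are isomorphisms of Gerstenhaber algebras. In particular, this holds for
\[
\hkr\circ\Td^{1/2}_{T_{\mathbb{C}}X/T_X^{0,1}}\colon\HH^\bullet(X,\T_{\poly}(X))\longrightarrow H\!H^\bullet(X).
\]
\end{theorem}

\begin{proof}
Theorem~\ref{thm:perfect} covers the vertical arrows, and the theorem quoted in Remark~\ref{rem:LSX} covers the top one. The square commutes by Theorem~\ref{thm:square}, so the claim follows for the bottom arrow.
\end{proof}

\appendix
\section{A criterion for contractions}\label{app}

Let $(P,\delta)$ and $T$ be dg modules over a commutative dg algebra $A$. A \emph{contraction} of $P$ onto $T$ is a triple $(\Phi,\Psi,H)$. Here $\Phi\colon P\to T$ and $\Psi\colon T\to P$ are morphisms of dg modules, $H\colon P\to P$ is $A$-linear of degree $-1$, and
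\[
\Phi\Psi=\id,\qquad\Psi\Phi=\id+\delta H+H\delta,\qquad\Phi H=0,\qquad H\Psi=0,\qquad H^2=0 .
\]
The following lemma is the algebraic form of the Hodge decomposition; compare~\cite{CD}.

\begin{lemma}\label{lem:criterion}
Let $\Phi\colon P\to T$ be a surjective morphism of dg $A$-modules, with kernel $K$. Let $h\colon P\to P$ be $A$-linear of degree $-1$, with $\Phi h=0$ and $h^2=0$. Suppose that $N=\delta h+h\delta$ restricts to a bijection of $K$, with inverse $G$. Then $P=K\oplus\ker N$, and
\[
\Psi=(\Phi|_{\ker N})^{-1},\qquad H=-Gh
\]
complete $\Phi$ to a contraction.
\end{lemma}

\begin{proof}
The map $N$ is $A$-linear, commutes with $\delta$ and $h$, and takes values in $K$. Both $\delta$ and $h$ preserve $K$, so they commute with $G$ there. The map $GN$ is a projection of the dg module $P$ onto $K$, with kernel $\ker N$. This gives the decomposition, the identity $\Phi\Psi=\id$, and
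\[
\Psi\Phi=\id-GN=\id+\delta H+H\delta .
\]
The image of $H$ lies in $K$, so $\Phi H=0$. Next, $H^2=G^2h^2=0$. Finally, $h$ maps $\ker N$ into $K\cap\ker N=0$, so $H\Psi=0$.
\end{proof}

\end{document}
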